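# Robust filtering: Signal-dependent noise and noiseless observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisan, Diehl, Friz and Oberhauser showed that the nonlinear filter is a continuous function of the observation and its Lévy area. Their theorem and its extensions rest on the Kallianpur–Striebel formula, which is unavailable when the observation noise depends on the signal or is absent. We construct a robust filter in that generality. Let $X$ be an elliptic diffusion with analytic diffusion coefficient on a compact manifold, and let $Y=H(X)$ for an arbitrary analytic map $H$. Critical points and changes of rank are allowed. Finitely many iterated quadratic variations of $Y$ determine a path in a manifold with boundary. We give an explicit Bayes formula for the filter, and prove that it is locally Hölder continuous in this path, its Lévy area, and the set of times at which it touches the boundary. None of the three can be omitted. It follows that, outside an event of arbitrarily small probability, the filter is a Hölder function of $Y$ in the uniform norm. This last statement fails for smooth $H$.

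## 1. Introduction

Consider a signal $\xi$ and an observation $Y$ that together form a diffusion:

$$
\begin{aligned}
d\xi_t&=l(\xi_t,Y_t)\,dt+Z(\xi_t,Y_t)\,dW_t+L(\xi_t,Y_t)\,dB_t,\\
dY_t&=h(\xi_t,Y_t)\,dt+\sigma(\xi_t,Y_t)\,dW_t .
\end{aligned}\tag{1}
$$

The filter $\pi_t$ is the conditional law of $X_t=(\xi_t,Y_t)$ given $\mathcal Y_t=\sigma(Y_s:s\le t)$. As a function of the observed path it is defined only up to null sets, and every recorded path lies in a null set. Clark [5] therefore asked for a version that is continuous in the data.

For $\sigma=I$ the answer is known. There is a version continuous in the uniform norm in the uncorrelated models of [5, 6], and when $Y$ is scalar [10]. In general there is none, but Crisan, Diehl, Friz and Oberhauser [7] obtained continuity in the rough path lift of $Y$. Their result has been extended to weaker regularity [11], to jumps [1, 20] and to Volterra noise [4]. Bugini, Friz, Lê and Zhang [3] also treat the filtering equations, and allow $\sigma$ to depend on $Y$.

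These works start from a change of measure that removes the signal from the equation for $Y$. No such change exists if $\sigma\sigma^{\mathsf T}$ depends on $\xi$, since the quadratic variation of $Y$ then reveals part of the signal exactly. Crisan and Pardoux [9] single this out as the obstacle to treating the two components symmetrically. It excludes stochastic volatility models and all noiseless observations.

The idea of adjoining quadratic variations to the observation is due to Takeuchi and Akashi [21]. Joannides and LeGland [16] treated noiseless observations with uninformative quadratic variation. Crisan, Kouritzin and Xiong [8] described the filter on level sets of the quadratic variation density, and Elworthy, Le Jan and Li [12] developed the geometry of the case in which the observation is itself a diffusion. These results impose structural conditions. To our knowledge no robust representation is known for the general system (1). The following example shows that quadratic variations and Lévy areas do not suffice for one.

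**Example 1.** Let $\xi$ be a Brownian motion on $\mathbb R/2\pi\mathbb Z$ started at $\pi/2$, and let $dY=\sqrt{2+\cos\xi}\,dW$ with $W$ independent of $\xi$. The quadratic variation of $Y$ reveals $R=\arccos(\cos\xi)\in[0,\pi]$. Given $R$, the processes $Y$ and $\xi$ are independent. By the reflection principle,

$$
\mathbb E[\sin\xi_t\mid\mathcal Y_t]=\sin R_t\cdot\mathbf 1\{R\text{ avoids }0\text{ and }\pi\text{ on }[0,t]\}.
$$

Replacing $R$ by $(1-\varepsilon)R+\varepsilon\pi/2$ removes every contact with $\{0,\pi\}$. It changes the rough path over $(R,Y)$ by $O(\varepsilon)$, and the new rough path is still in the support of the law. Hence no version of the filter is continuous in that rough path.

We show that contact with a boundary is the only further obstruction. We work with a diffusion $X$ on a compact manifold and an observation

$$Y_t=H(X_t).$$

This covers noiseless observations. It also covers (1) with periodic coefficients, taking for $H$ the sines and cosines of the observed coordinates.

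Suppose that $X$ is elliptic and that $H$ and the diffusion coefficient are analytic. We construct a process $\hat Y$, with values in a manifold with boundary, which carries the same information as $Y$. Let $\hat{\mathbf Y}$ be its rough path lift and $\mathcal Z$ its set of boundary contact times. The **main result** (Theorem 7) is that

$$\pi_t=\theta_t(\pi_0,\hat{\mathbf Y},\mathcal Z)\qquad\text{a.s.},\tag{2}$$

where $\theta_t$ is locally Hölder continuous and contact sets are compared in the Hausdorff distance. No rank condition is imposed, and the formula remains valid after the process has passed through critical points. Theorem 8 deduces a statement in Clark's original topology: with probability as close to one as desired, $\pi_t(f)$ coincides with a globally Hölder function of $Y$.

Two ingredients are needed. The first is a description of all the singularities of an analytic observation that an elliptic diffusion can reach. The second is a stability theorem for the rough path obtained by giving random signs to the excursions of a reflected rough path. Unlike [7], we need ellipticity, analyticity and compactness. Example 9 shows that analyticity cannot be weakened to smoothness in Theorem 8. We do not try to optimize the Hölder exponents.

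Section 2 fixes notation. Section 3 states the two ingredients, which do not refer to filtering. Section 4 contains the main results and their proofs. The results of Section 3 are proved in Section 5.

## 2. Nomenclature

For a signed measure $\mu$, $\|\mu\|$ is the supremum of $|\mu(f)|$ over $1$-Lipschitz $f$ with $|f|\le1$. The Hausdorff distance is $d_H$. When comparing subsets of $[0,t]$ we adjoin the point $-1$ to both, so that the empty set is isolated.

Fix $1/3<\alpha'<\alpha<1/2$. We write $\mathcal C^{0,\alpha}$ for the separable space of geometric $\alpha$-Hölder rough paths $\mathbf y=(y,\mathbb y)$ with arbitrary starting point [14, 15]. Its inhomogeneous metric $\rho_\alpha$ includes the distance between starting points. We put $y_{s,s'}=y_{s'}-y_s$ and $\|\mathbf y\|_\alpha=\|y\|_\alpha+\|\mathbb y\|_{2\alpha}^{1/2}$. Semimartingales are lifted in the Stratonovich sense. Images of rough paths under smooth maps depend on the rough path in a locally Lipschitz way, and are consistent with these lifts.

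If $A,A'$ are $\alpha$-Hölder continuous semimartingales, then along dyadic grids of mesh $\delta$,

$$
\sup_{s\le t}\Big|\int_0^s(A_u-A_{\lfloor u\rfloor_\delta})\,dA'_u\Big|=O(\delta^{1/4})\qquad\text{a.s.}\tag{3}
$$

Indeed, the finite variation part is $O(\delta^\alpha)$. The martingale part has bracket $O(\delta^{2\alpha})$, so the exponential inequality and the Borel–Cantelli lemma apply. In particular, all the lifts below are given by one Borel function of the path.

A subset of a manifold is *thin* if it lies in a countable union of submanifolds of codimension at least two. An elliptic diffusion a.s. does not visit a thin set at positive times. A relatively closed thin set does not disconnect a ball.

We use the following facts about analytic maps; see [2] and, for the last one, [13].

- Subanalytic sets admit compatible analytic stratifications. The image of an analytic map of rank at most $k$ lies in a countable union of submanifolds of dimension at most $k$.
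- The number of components of the fibres of an analytic map, restricted to a relatively compact ball, is bounded.
- If $u,v$ are continuous subanalytic functions on a compact manifold and $u=0$ wherever $v=0$, then $|u|\le C|v|^c$ for some $c>0$ (Łojasiewicz). A nonzero analytic $v$ on a connected compact manifold satisfies $\operatorname{vol}\{|v|\le\varepsilon\}\le C\varepsilon^c$ for some $c>0$.
- The ring of analytic functions on a compact analytic manifold is Noetherian.

## 3. The observable quotient and unfolded rough paths

Let $M$ be a compact connected analytic Riemannian manifold of dimension $n$, and let $H:M\to\mathbb R^d$ be analytic and nonconstant. Let $\mathcal A$ be the smallest algebra that contains the components of $H$ and is closed under

$$(u,v)\mapsto\langle\nabla u,\nabla v\rangle .$$

Let $r$ be the maximal dimension of $\{\nabla u(x):u\in\mathcal A\}$, and $M_0$ the set of points where it is attained. The complement of $M_0$ is the common zero set of the $r\times r$ Gram determinants, which belong to $\mathcal A$. By the Noetherian property, on $M$ and on $M\times M$, we can fix:

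- a nonnegative $\mathcal D\in\mathcal A$ with $M_0=\{\mathcal D>0\}$;
- a finite tuple $F$ of elements of $\mathcal A$, of rank $r$ on $M_0$, such that $F(x)=F(x')$ implies $u(x)=u(x')$ for all $u\in\mathcal A$.

Put $\tau(w)=(-w^1,w^2,\dots,w^r)$, and call $\{w^1=0\}$ the *mirror*. A *chart* for a continuous map $P:M\to Q$ consists of the following data.

**(C1)** An open ball $D\subset\mathbb R^r$ centred at $0$, a group $G$ equal to $\{1\}$ or $\{1,\tau\}$, a smooth $G$-invariant metric $g$ on $D$, and a map $\psi:D\to Q$ inducing a homeomorphism of $D/G$ onto an open set $O$.

**(C2)** A compact manifold $N$ and a smooth covering $\Phi:N\times D\to U$, where $U$ is open and closed in $P^{-1}(O)$, such that $P\Phi(x,w)=\psi(w)$. For the metric pulled back by $\Phi$, the projection $N\times D\to(D,g)$ is a Riemannian submersion.

We also require:

**(C3)** If $G=\{1\}$ (an *ordinary chart*), $\Phi$ is a diffeomorphism onto $P^{-1}(O)$. Otherwise (a *mirror chart*), $\Phi$ maps $N\times\{w^1>0\}$ diffeomorphically onto the part of $U$ not lying over the mirror, and the part of $P^{-1}(O)\setminus U$ lying over the mirror is thin.

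The *coordinate map* $\kappa:O\to D$ is the inverse of $\psi$, taken with $w^1\ge0$ in a mirror chart.

**Theorem 2.** *There are a compact metric space $(Q,d)$ and a surjection $P:M\to Q$ with the following properties.*

1. *$\operatorname{dist}(x,P^{-1}q)=d(Px,q)$ for all $x,q$. The map $F$ is constant on the fibres of $P$, and the fibres that meet $M_0$ are exactly the level sets of $F$ in $M_0$.*
2. *There is a countable family of charts whose coordinate maps make $Q^*=\bigcup O$ a smooth manifold with boundary. Every interior point lies in an ordinary chart, and $P(M_0)$ lies in the interior.*
3. *The open set $M^*=\bigcup U$ contains $M_0$ and has thin complement.*

The set $U$ can be smaller than $P^{-1}(O)$. On the two-sphere with polar angle $\vartheta$ and $H=\cos4\vartheta$, one boundary fibre consists of the equator and the two poles. Only the equator lies in $U$.

We next define the unfolding of a rough path. Let $\mathbf y\in\mathcal C^{0,\alpha}([a,b],\mathbb R^r)$ satisfy $y^1\ge0$ and $y^1_a,y^1_b>0$, and put $\mathcal Z=\{s:y^1_s=0\}$. Let $e_0,e_1,\dots$ be the components of $[a,b]\setminus\mathcal Z$, with $a\in e_0$. Let $\epsilon_0=1$, and let $\epsilon_1,\epsilon_2,\dots$ be independent fair signs; $\mathsf E$ denotes expectation over them.

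Put $w^1=\epsilon_iy^1$ on $e_i$, $w^1=0$ on $\mathcal Z$, and $w^k=y^k$ for $k\ge2$. For $k,l\ge2$ put $\mathbb w^{kl}=\mathbb y^{kl}$ and

$$
\mathbb w^{1k}_{s,s'}=\sum_i\epsilon_i\int_{e_i\cap[s,s']}y^1\,dy^k-w^1_s\,y^k_{s,s'},
\qquad\text{where }\int_s^{s'}y^1dy^k=y^1_sy^k_{s,s'}+\mathbb y^{1k}_{s,s'} .\tag{4}
$$

The entries $\mathbb w^{k1}$ and $\mathbb w^{11}$ are determined by integration by parts. We call $\mathbf w$ the *unfolding* of $\mathbf y$. At the level of paths, this is the classical reconstruction of Brownian motion from its modulus.

**Theorem 3.** *There is $\gamma=\gamma(\alpha,\alpha')>0$ such that the following hold, with constants $c,C$ uniform over bounded sets of rough paths.*

1. *The series (4) converges in $L^2$, $\mathbf w$ has a version in $\mathcal C^{0,\alpha'}$, and $\mathsf E\exp(c\|\mathbf w\|_{\alpha'}^4)\le C$.*
2. *Suppose $\rho_\alpha(\mathbf y,\mathbf y')+d_H(\mathcal Z,\mathcal Z')\le\varepsilon<1$, and both zero sets are at distance more than $2\varepsilon$ from $\{a,b\}$. Then the unfoldings can be coupled so that $\mathsf E\,\rho_{\alpha'}(\mathbf w,\mathbf w')^2\le C\varepsilon^{2\gamma}$.*
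3. *Let $\beta$ be the Brownian motion of a smooth $\tau$-invariant metric on $\mathbb R^r$ that is Euclidean outside a compact set, started with $\beta^1_a>0$. Let $y=(|\beta^1|,\beta^2,\dots,\beta^r)$. Given $y$, the lift of $\beta$ has the law of the unfolding of the lift of $y$.*

Finally, we need a quantitative form of the SDE with rough drift of [7]. Let $N$ be a compact manifold. Let $A_j,V_k$ be vector fields on $N$ and $h_k$ functions on $N$, all smooth in $(x,w)\in N\times\mathbb R^r$ and zero for large $|w|$. On $[a,b]$ consider

$$
\begin{aligned}
d\xi&=A_0\,ds+\sum_{j\ge1}A_j\circ dB^j+\sum_{k\ge1}V_k\,d\mathbf w^k,&\xi_a&=x,\\
dI&=h_0\,ds+\sum_{k\ge1}h_k\,d\mathbf w^k,&I_a&=0,
\end{aligned}\tag{5}
$$

with coefficients evaluated at $(\xi_s,w_s)$. Put $K^{\mathbf w}f(x)=\bar{\mathbb E}[f(\xi_b)\exp I_b]$, where $\bar{\mathbb E}$ is expectation over the Brownian motion $B$.

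**Lemma 4.** *If $\|\mathbf w\|_{\alpha'},\|\mathbf w'\|_{\alpha'}\le R$, then*

$$
\|K^{\mathbf w}\|_{\mathrm{Lip}\to\mathrm{Lip}}\le e^{C(1+R)^3},\qquad
\|K^{\mathbf w}-K^{\mathbf w'}\|_{\mathrm{Lip}\to L^\infty}\le e^{C(1+R)^3}\rho_{\alpha'}(\mathbf w,\mathbf w').
$$

*If $\mathbf w$ is the lift of a diffusion with bounded smooth coefficients that is independent of $B$, then (5) yields the solution of the corresponding Stratonovich equation.*

The exponent $3$ here is smaller than the exponent $4$ in Theorem 3. This is what allows us to average over the signs.

## 4. Assumptions and main results

We fix $t>0$ and assume the following.

**(A)** $M$ and $H$ are as in Section 3. The diffusion $X$ has generator $\mathcal L=\frac12\Delta+\mathsf b$, where $\mathsf b$ is a smooth vector field, and $Y=H(X)$. Moreover $X_0\in M_0$ a.s.

Every elliptic diffusion generator with analytic second-order part and smooth drift has this form. The condition on $X_0$ holds whenever $X_0$ has a density.

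Embed $Q^*$ smoothly in some $\mathbb R^\ell$. For a path $y$ in $Q^*$, let $\mathcal Z(y)=\{s\le t:y_s\in\partial Q^*\}$. Put

$$\hat Y=P(X),\qquad\mathcal Z=\mathcal Z(\hat Y),\qquad\pi_0=\operatorname{Law}(X_0\mid\hat Y_0).$$

Let $\mathcal X$ be the set of triples $(\nu,\mathbf y,\mathcal Z(y))$ such that:

- $\mathbf y\in\mathcal C^{0,\alpha}([0,t],\mathbb R^\ell)$, and $y$ takes values in $Q^*$;
- $\mathcal Z(y)$ is nowhere dense and contains neither $0$ nor $t$;
- $\nu$ is a probability measure on $P^{-1}(y_0)$.

This is a separable metric space under $\|\nu-\nu'\|+\rho_\alpha(\mathbf y,\mathbf y')+d_H(\mathcal Z(y),\mathcal Z(y'))$.

**Lemma 5.** *The path $\hat Y|_{[0,t]}$ generates $\mathcal Y_t$ up to null sets. It is a semimartingale, and $(\pi_0,\hat{\mathbf Y},\mathcal Z)\in\mathcal X$ a.s.*

*Proof.* We have $d[u(X),v(X)]_s=\langle\nabla u,\nabla v\rangle(X_s)\,ds$, with a continuous integrand. Hence $F(X)|_{[0,t]}$ is $\mathcal Y_t$-measurable. For each $s$ we have $X_s\in M_0$ a.s., and then $F(X_s)$ determines $\hat Y_s$. Conversely, $H$ factors through $P$. It also follows that $\mathcal Z$ a.s. avoids $0$, $t$ and all rational times.

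By Theorem 2, $X$ stays in $M^*$. There $P$ is locally a smooth function either of $w$ or of $(|w^1|,w^2,\dots,w^r)$, where $w$ is a smooth submersion. By Tanaka's formula, $\hat Y$ is an Itô process with locally bounded coefficients plus a local time term. The total variation of the latter is Hölder continuous of every order below $1/2$. Hence $\hat{\mathbf Y}\in\mathcal C^{0,\alpha}$. ∎

We now construct the replacement for the Kallianpur–Striebel formula. Take a chart and a smaller concentric ball $D'$. Extend $g$ from a neighbourhood of $\overline{D'}$ to a $G$-invariant metric on $\mathbb R^r$ that is Euclidean at infinity. Let $\beta$ be its Brownian motion, independent of $B$.

Let $\partial_k+V_k$ be the horizontal lifts of the coordinate fields to $N\times D$. Choose vertical fields $A_j$, $j\ge1$, such that $\sum A_j\otimes A_j$ is the cometric of the fibres. Let $\mathcal L_0$ be the generator of $(\xi,\beta)$ when (5) is driven by $\circ\,d\beta$. By (C2), $\Phi^*\mathcal L$ and $\mathcal L_0$ have the same second-order part near $N\times\overline{D'}$. Splitting their difference into vertical and horizontal parts, we can choose $A_0$ and $h_1,\dots,h_r$ so that

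$$\Phi^*\mathcal L=\mathcal L_0+\sum_{k,l}g^{kl}h_l\,(\partial_k+V_k)\qquad\text{on }N\times D'.\tag{6}$$

Cut off all coefficients outside a neighbourhood of $N\times\overline{D'}$. Finally choose $h_0$ so that $I=\mathsf m-\frac12[\mathsf m]$, where $\mathsf m$ is the martingale part of $\sum_k\int h_k\,d\beta^k$.

Say that a path $y$ *fits* the chart on $[a,b]$ if:

- $y[a,b]\subset\psi(D')$ and $y_a,y_b\notin\partial Q^*$;
- in the case of a mirror chart, $y$ touches $\partial Q^*$ during $(a,b)$.

For such a path let $\mathbf w$ be $\kappa(\mathbf y)$ in an ordinary chart, and the unfolding of $\kappa(\mathbf y)$ in a mirror chart. Here $\kappa$ is extended smoothly from $\psi(D')$ to $\mathbb R^\ell$. For $x\in U$ not lying over the boundary, let $\xi(x)\in N$ be the point with $\Phi(\xi(x),\kappa(Px))=x$; it is unique by (C3). Define a kernel from $P^{-1}(y_a)$ to $P^{-1}(y_b)$ by

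$$T^{\mathbf y}f(x)=\mathbf 1_U(x)\;\mathsf E\Big[K^{\mathbf w}\big(f\circ\Phi(\cdot,w_b)\big)(\xi(x))\Big].\tag{7}$$

An *itinerary* is a partition $0=t_0<\dots<t_p=t$ together with a chart and a ball $D'$ for each interval. The triples whose paths fit all these charts form an open set $\mathcal U\subset\mathcal X$.

These sets cover $\mathcal X$. Indeed, since $\mathcal Z(y)$ is nowhere dense, we can divide $y$ at times outside $\mathcal Z(y)$ into pieces that each lie in one chart. A piece without contacts can be divided further into pieces lying in ordinary charts.

On $\mathcal U$ define the finite measure

$$\mathfrak g(\nu,\mathbf y)=\nu\,T_1^{\mathbf y}\cdots T_p^{\mathbf y},$$

where $T_j^{\mathbf y}$ is the kernel (7) on the $j$th interval.

**Theorem 6.** *For every itinerary, $\mathfrak g$ is locally $\gamma$-Hölder continuous on $\mathcal U$. If all its charts are ordinary, $\mathfrak g$ is locally Lipschitz.*

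*Proof.* Consider one interval $[a,b]$, and triples near a given one. Their contact sets stay at a positive distance from $\{a,b\}$, so restriction to $[a,b]$ does not increase $d_H$. Their values at time $a$ lie in a compact subset of $O\setminus\partial Q^*$. Over that subset, $\mathbf 1_U$ is locally constant and $\xi(\cdot)$ is smooth.

By Theorem 3(1), $\exp(C(1+\|\mathbf w\|_{\alpha'})^3)$ has locally bounded moments of all orders. The first bound of Lemma 4 therefore shows that, for $f$ in the Lipschitz unit ball, the right side of (7) has bounded Lipschitz norm in $x$. The second bound, Theorem 3(2) and the Cauchy–Schwarz inequality control its dependence on $\mathbf y$. For finite measures $\mu,\mu'$ on the fibres over $y_a,y'_a$ we obtain

$$
\|\mu T^{\mathbf y}-\mu'T^{\mathbf y'}\|\le C\|\mu-\mu'\|+C\mu'(1)\big(\rho_\alpha(\mathbf y,\mathbf y')+d_H(\mathcal Z(y),\mathcal Z(y'))\big)^\gamma .
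$$

In an ordinary chart there is no unfolding, and the exponent is one. Iterating over the $p$ intervals proves the theorem. ∎

**Theorem 7.** *There are an open set $\mathcal X^+\subset\mathcal X$ and a locally $\gamma$-Hölder map $\theta_t$ from $\mathcal X^+$ to the probability measures on $M$ such that, for every initial law satisfying* (A),

$$(\pi_0,\hat{\mathbf Y},\mathcal Z)\in\mathcal X^+\quad\text{and}\quad\pi_t=\theta_t(\pi_0,\hat{\mathbf Y},\mathcal Z)\qquad\text{a.s.}$$

*For every itinerary, a.s. on the event that $\hat Y$ fits it,*

$$\pi_t(f)=\frac{\pi_0T_1^{\hat{\mathbf Y}}\cdots T_p^{\hat{\mathbf Y}}f}{\pi_0T_1^{\hat{\mathbf Y}}\cdots T_p^{\hat{\mathbf Y}}1}.\tag{8}$$

*The set $\mathcal X^+$ contains all triples without contacts, and $\theta_t$ is locally Lipschitz on these.*

*Proof.* Consider one chart and one interval $[a,b]$. For $q\in\psi(D')\setminus\partial Q^*$, let $\mathbb Q_q$ be the law of $\psi(\beta)$, where $\beta_a=\kappa(q)$, restricted to the event that $\beta$ stays in $D'$. We claim that for every $x\in P^{-1}(q)$ and every Borel set $\mathcal B$ of paths fitting the chart,

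$$\mathbb E\big[f(X_b);\hat Y\in\mathcal B\mid X_a=x\big]=\int_{\mathcal B}T^{\mathbf y}f(x)\,\mathbb Q_q(dy).\tag{9}$$

Since $U$ is open and closed in $P^{-1}(O)$, the process $X$ cannot enter or leave $U$ while $\hat Y$ stays in $O$.

If $x\notin U$, the chart is a mirror chart. A contact would then require $X$ to hit a thin set, so both sides of (9) vanish.

If $x\in U$, lift $X$ through the covering $\Phi$, starting from $(\xi(x),\kappa(q))$. Until it leaves $N\times D'$, the lift has generator (6). By Girsanov's theorem, the left side of (9) is the expectation of

$$f(\Phi(\xi_b,\beta_b))\,e^{I_b}\,\mathbf 1\{\beta[a,b]\subset D',\ \psi(\beta)\in\mathcal B\}$$

for the $\mathcal L_0$-diffusion. Condition first on $\beta$, using Lemma 4. In a mirror chart, condition next on the folded path, using Theorem 3(3). This gives (9).

The measure $\mathbb Q_q$ depends on $x$ only through $q=Px$, and $T^{\mathbf y}(x,\cdot)$ is carried by the fibre over $y_b$. We may therefore iterate (9) by the Markov property. Let $\mathbb Q$ be the concatenation of the measures $\mathbb Q_q$ along the itinerary, started from the law of $\hat Y_0$. For every Borel set $\mathcal B$ of paths fitting the itinerary,

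$$\mathbb E[f(X_t);\hat Y\in\mathcal B]=\int_{\mathcal B}\mathfrak g(\pi_0(y_0),\mathbf y)(f)\,\mathbb Q(dy).$$

Taking $f=1$ shows that $\mathfrak g(1)$ is the density of the law of $\hat Y$ with respect to $\mathbb Q$ on these paths. In particular it is a.s. positive at $\hat Y$. With Lemma 5 this proves (8).

Let $\mathcal X^+$ be the union, over all itineraries, of the open sets $\mathcal U\cap\{\mathfrak g(1)>0\}$. Countably many sets $\mathcal U$ cover $\mathcal X$, so $\mathcal X^+$ has full measure. Take a countable, locally finite, locally Lipschitz partition of unity $(\chi_i)$ subordinate to this cover of $\mathcal X^+$, and put

$$\theta_t=\sum_i\chi_i\,\mathfrak g_i/\mathfrak g_i(1).$$

By Theorem 6 and (8), this is a locally Hölder version of the filter. A path without contacts fits only ordinary charts, and for these $\mathfrak g(1)>0$. This gives the last assertion. ∎

Being continuous, $\theta_t$ is unique on the support of the law of its argument. None of the three enhancements in (2) can be dropped in general.

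- The measure $\pi_s$ is carried by $P^{-1}(\hat Y_s)$. So $\hat Y_s$ is continuous in any topology in which $\pi_s$ is.
- The area is needed for the reason found in [7]. If $Y$ is a planar Brownian motion and $d\xi=\sin Y^1\circ dY^2+dB$, with $\xi_0=0$, the filter is a wrapped Gaussian centred at $\int\sin Y^1\circ dY^2$.
- The contact set is needed by Example 1.

If $\sigma$ in (1) does not depend on $\xi$, then $\hat Y=Y$ and there is no boundary. In that case (8) is the formula of [7].

We now return to the raw observation.

**Theorem 8.** *Assume* (A), *and let $X_0$ be deterministic or have a positive Lipschitz density. There is $\gamma_0>0$ with the following property. For every $\eta>0$ there are an event $\Omega_\eta$ of probability at least $1-\eta$ and a constant $C_\eta$ such that*

$$\|\pi_t(\omega)-\pi_t(\omega')\|\le C_\eta\sup_{s\le t}|Y_s(\omega)-Y_s(\omega')|^{\gamma_0},\qquad\omega,\omega'\in\Omega_\eta .\tag{10}$$

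*Consequently, for Lipschitz $f$ there is a globally $\gamma_0$-Hölder map $\theta^f_\eta:C([0,t],\mathbb R^d)\to\mathbb R$ with $\pi_t(f)=\theta^f_\eta(Y)$ on $\Omega_\eta$.*

Thus, on $\Omega_\eta$, any record that is uniformly within $\varepsilon$ of $Y$ gives the filter to within $O(\varepsilon^{\gamma_0})$. This applies in particular to interpolated samples with measurement errors.

*Proof.* Call a random element of a metric space *stable* if it satisfies the analogue of (10), with an exponent independent of $\eta$. Paths carry the uniform metric. Any a.s. finite random constant may be assumed bounded on $\Omega_\eta$. We may also assume that, on $\Omega_\eta$, $X$ stays in a fixed compact subset of $M^*$.

*Integrals and brackets.* Let $A,A'$ be stable Hölder continuous semimartingales. If each changes by at most $\varepsilon$, the Riemann sums for $\int A\,dA'$ at mesh $\delta$ change by $O(\varepsilon/\delta)$. By (3), the integral changes by $O(\varepsilon/\delta+\delta^{1/4})$. Choosing $\delta$ as a power of $\varepsilon$ shows that it is stable. Hence so are $[A,A']$ and $\int A\circ dA'$.

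If the bracket has a Hölder continuous derivative, difference quotients show that this derivative is stable. By induction $u(X)$ is stable for every $u\in\mathcal A$, and so is $F(X)$.

*The path $\hat Y$.* The relation $Px=Px'$ is compact and subanalytic, by (11) below. Hence $d(Px,Px')$ is a continuous subanalytic function. The Łojasiewicz inequality gives

$$\mathcal D(x)\,d(Px,Px')\le C|F(x)-F(x')|^{c}.$$

The density of $X_s$ is at most $Cs^{-n/2}$. By the volume bound in Section 2 and the Borel–Cantelli lemma, there is $k$ such that a.s., for all small dyadic $\delta$, we have $\mathcal D(X_{i\delta})\ge\delta^k$ for $1\le i\le t/\delta$.

Comparing two paths at a nearby grid time, we see that if $F(X)$ changes by $\varepsilon$, then $P(X)$ changes by $O(\delta^\alpha+\delta^{-k}\varepsilon^c)$. So $P(X)$ is stable in $Q$. As a map into $\mathbb R^\ell$, $P$ is locally Lipschitz on $M^*$. By Theorem 2(1), the embedding of $Q^*$ is therefore locally Lipschitz for $d$, and $\hat Y$ is stable in $\mathbb R^\ell$.

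Its iterated integrals are stable by the first step. Interpolation with a Hölder exponent larger than $\alpha$ shows that $\hat{\mathbf Y}$ is stable for $\rho_\alpha$.

*The contact set.* Work up to the exit time of $X$ from a compact subset of $M^*$. If $\hat Y_s$ is within a small distance $\varepsilon$ of $\partial Q^*$, then $X_s$ is within $\varepsilon$ of the smooth hypersurface $M^*\cap P^{-1}(\partial Q^*)$. The signed distance to this hypersurface is locally a Brownian motion with bounded drift. The probability of no contact during the next $\lambda=\sqrt\varepsilon$ units of time is therefore at most $C\varepsilon/\sqrt\lambda$.

Divide $[0,t]$ into blocks of length $\lambda$, and apply this at the first such time $s$ in each block. The total probability of failure is at most $C\varepsilon^{1/4}$, which is summable along dyadic $\varepsilon$. Recall also that $\hat Y_t\notin\partial Q^*$. Hence a.s., for small $\varepsilon$, every $s\le t$ at which $\hat Y_s$ is within $\varepsilon$ of the boundary is within $C\sqrt\varepsilon$ of $\mathcal Z$. Stability of $\hat Y$ now gives stability of $\mathcal Z$.

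*Conclusion.* The measure $\pi_0$ is either constant or, by disintegration in an ordinary chart, a locally Lipschitz function of $\hat Y_0$. So $(\pi_0,\hat{\mathbf Y},\mathcal Z)$ is stable. By Lusin's theorem we may confine it to a compact subset of $\mathcal X^+$, on which $\theta_t$ is $\gamma$-Hölder. This proves (10). The map $\theta_\eta^f$ is the McShane extension of $\pi_t(f)$ from $Y(\Omega_\eta)$. ∎

**Example 9.** Theorem 8 fails for smooth $H$. Let $X$ be a Brownian motion on the circle. Let $\varphi$ be a smooth homeomorphism of the circle whose derivative vanishes exactly on a Cantor set $\mathcal K$ of positive measure, and put $H=(\cos\varphi,\sin\varphi)$. Then $\pi_t=\delta_{X_t}$, and all derivatives of $H$ vanish on $\mathcal K$.

Let $\mathcal B$ be any set of paths with $\mathbb P(X\in\mathcal B,\,X_t\in\mathcal K)>0$. Obtain $X^\delta$ by reflecting the increments of $X$ after time $t-\delta$. It has the law of $X$. Approximating $\mathcal B$ by events determined before time $t$ shows that $\mathbb P(X\in\mathcal B,\,X^\delta\notin\mathcal B)\to0$.

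So, with probability bounded below as $\delta\to0$, both paths lie in $\mathcal B$, $X_t\in\mathcal K$, the oscillation on $[t-\delta,t]$ is at most $C\sqrt\delta$, and $|X_t-X^\delta_t|\ge c\sqrt\delta$. On this event $\|H(X)-H(X^\delta)\|_\infty=O(\delta^k)$ for every $k$. Thus (10) fails on $\mathcal B$ for every exponent.

## 5. Proofs of Theorems 2 and 3 and of Lemma 4

Steps 1–3 below follow the strategy of Mendes and Radeschi [19] (see also [17]), who extend a Riemannian submersion across its singular set along normal geodesics. Their algebras are closed under the Laplacian. Ours are not, because the drift of $u(X)$ is not observed. The counting of focal points in Step 3 is borrowed from the theory of singular Riemannian foliations [18].

### Proof of Theorem 2

*Step 1: the regular set.* Let $\varphi_s$ be the flow of $\nabla u$, where $u\in\mathcal A$. For $v\in\mathcal A$, all derivatives of $s\mapsto v(\varphi_sx)$ at $0$ are values at $x$ of elements of $\mathcal A$. By analyticity, $F(x)=F(x')$ implies $F(\varphi_sx)=F(\varphi_sx')$.

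Let $L\subset M_0$ be a level set of $F$; we call it a *regular fibre*. Choose $u_1,\dots,u_r\in\mathcal A$ with independent gradients at one point of $L$. Their Gram determinant is constant on $L$, so the gradients are independent along $L$. For small $a\in\mathbb R^r$, the time-one flows of $\sum a_i\nabla u_i$ parametrize transversals through the points of $L$. These transversals all have the same image under $F$.

By the constant rank theorem and compactness, $Q_0=F(M_0)$ is an analytic $r$-manifold and $F:M_0\to Q_0$ is a proper submersion. The functions $\langle\nabla F^i,\nabla F^j\rangle$ are constant on fibres, so it is a Riemannian submersion for a metric on $Q_0$.

*Step 2: the quotient.* Fix a regular fibre $L$ and identify $T_{F(L)}Q_0$ with $\mathbb R^r$. Let $\tilde w_x$ be the horizontal lift of $w$ at $x\in L$, and put

$$\Phi(x,w)=\exp_x(\tilde w_x),\qquad L_w=\Phi(L,w).$$

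This is the normal exponential map of $L$, so it is analytic and onto $M$. Horizontal geodesics project to geodesics. Hence $\phi(w)=F(\Phi(x,w))$ is independent of $x$ for small $w$, and by analyticity for all $w$.

The set $S=\{w:\phi(w)\notin Q_0\}$ is the zero set of $\mathcal D(\Phi(x,\cdot))$. It does not contain $0$, so it meets each ray in a discrete set. Each geodesic $s\mapsto\Phi(x,sw)$ is horizontal wherever it lies in $M_0$. Indeed, the condition that its velocity and the $\nabla F^i$ span at most $r$ dimensions persists by analyticity.

For $w\notin S$, $\Phi(\cdot,w)$ is a diffeomorphism of $L$ onto the whole fibre $F^{-1}(\phi(w))$. Its inverse is the same construction started from that fibre, with the vector $-\frac d{ds}\phi(sw)|_{s=1}$.

A shortest geodesic from $L$ to another regular fibre $L'$ is normal to $L$. So $L'=L_w$ with $|w|=\operatorname{dist}(L,L')$, and therefore $d_H(L,L')=\operatorname{dist}(L,L')$.

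Let $Q$ be the closure of the set of regular fibres in the metric $d=d_H$. The last identity passes to the limit, so members of $Q$ are equal or disjoint. For any regular $L$,

$$Q=\{L_w:w\in\mathbb R^r\}=\{L_w:|w|\le\operatorname{diam}M\}.\tag{11}$$

Thus $Q$ is a partition of $M$. The projection $P$ satisfies assertion (1), and in particular is continuous and open.

*Step 3: ranks.* Put $k(x,w)=\dim\ker d\Phi$ and $m(x,w)=\dim\ker d_x\Phi$, where $d_x$ is the derivative along $L$. We claim:

**(a)** For each $w$, $k-m$ is independent of $x$, and $m$ is locally constant in $x$.

**(b)** Every $q\in Q$ can be written as $L_{w_0}$, for some regular $L$, with $k=m$ at $w_0$.

For (a), we may assume $w\ne0$. Let $\Gamma(x,s)$ and $\Gamma_L(x,s)$ be the Gram determinants of $d\Phi$ and $d_x\Phi$ at $(x,sw)$. Up to factors of $s$, the columns of $d\Phi$ are the values of a basis of $L$-Jacobi fields. Any two such fields satisfy

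$$\langle J_1',J_2\rangle=\langle J_1,J_2'\rangle.\tag{12}$$

So the derivatives at $s=1$ of the fields vanishing there are orthogonal to the values of all the fields. It follows that $\Gamma$ and $\Gamma_L$ vanish at $s=1$ to the exact orders $2k$ and $2m$.

When $sw\notin S$, $d_x\Phi$ maps onto the vertical space. Then $\Gamma/\Gamma_L$ is the Gram determinant of $d\phi$ for the metric of $Q_0$, which does not depend on $x$. Hence $k-m$ does not depend on $x$.

The same factorization gives an interval $[1-\eta,1+\eta]$, independent of $x$, in which $s=1$ is the only possible focal time. By the Morse index theorem, the number of focal points in an interval with nonfocal endpoints, counted with multiplicity, is locally constant in $x$. So $k$, and with it $m$, is locally constant.

For (b), write $q=L_w$; we may assume $w\neq0$. Fix $x$, and let $\mathcal J$ be the space of Jacobi fields $s\mapsto d_x\Phi(x,sw)v$, $v\in T_xL$. Replace $L$ by the regular fibre $L_{(1-\eta)w}$, with $\eta$ small. This changes neither the family of geodesics nor $\mathcal J$. Every Jacobi field of the new fibre is a sum $J_0+J_1$, with $J_0\in\mathcal J$ and $J_1(1-\eta)=0$.

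Suppose this sum vanishes at $s=1$. Then there is $J_2\in\mathcal J$ with $J_2(1)=J_1(1)$ and $|J_2'(1)|\le C|J_2(1)|$, where $C$ is independent of $\eta$. By (12),

$$\langle J_1'(1),J_1(1)\rangle=\langle J_1(1),J_2'(1)\rangle\le C|J_1(1)|^2 .$$

For small $\eta$, a nonzero Jacobi field vanishing at $1-\eta$ satisfies $\langle J_1'(1),J_1(1)\rangle>|J_1(1)|^2/(2\eta)$. Hence $J_1=0$ and $k=m$ at this $x$. By (a), the same holds at every $x$.

*Step 4: small fibres.* For a component $\Lambda$ of $L$, (a) allows us to define

$$S_\Lambda=\{w:m(x,w)\ge1\text{ for }x\in\Lambda\}.$$

This is an analytic subset of $S$. On the product of $\Lambda$ with a stratum of $S_\Lambda$, the rank of $\Phi$ is at most $(n-r-1)+(r-1)$. Therefore

$$\Phi(\Lambda\times S_\Lambda)\text{ is thin.}\tag{13}$$

A fibre $L_w$ has dimension $n-r$ exactly when $m(\cdot,w)=0$ on some component of $L$. By (13), the union of the fibres of smaller dimension is thin.

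*Step 5: local quotients.* Let $q$ have dimension $n-r$, and choose $L,w_0$ as in (b). Let $N\ne\emptyset$ be the union of the components on which $m(\cdot,w_0)=0$. For a small ball $D$ about $w_0$, $\Phi$ is a local diffeomorphism on $N\times D$. Hence $\psi(w)=L_w$ is an open map on $D$, and $\phi:D\setminus S\to Q_0$ is a local diffeomorphism.

For the pulled-back metric, $\langle dw^i,dw^j\rangle$ is independent of $x\in N$ off $S$, and therefore everywhere. This defines an analytic metric $g$ on $D$. For this metric the projection is a Riemannian submersion, and $\phi$ is a local isometry off $S$.

The preimages in $D$ of a regular fibre under $\psi$ are isolated, so their number is bounded. Since $\psi$ is open and regular fibres are dense in $Q$, the same bound holds for all points of $Q$. Shrink $D$ so that $\psi^{-1}(q)=\{w_0\}$.

Choose a geodesic ball $D_1$ of radius $\varrho$ about $w_0$ so small that, for all $w\in D_1$, $\exp_w$ maps the ball of radius $4\varrho$ diffeomorphically into $D$. Suppose $w,w'\in D_1\setminus S$ and $\psi(w)=\psi(w')$. There is a local isometry $\sigma$ with $\sigma(w)=w'$ and $\phi\circ\sigma=\phi$. The formula

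$$\sigma=\exp_{w'}\circ\,d\sigma\circ\exp_w^{-1}$$

extends it analytically to $D_1$, as an isometry preserving $\phi$. By density it preserves $\psi$, and so it fixes $w_0$.

Let $G$ be the group of isometries of $D_1$ that fix $w_0$ and preserve $\psi$. In normal coordinates it is a subgroup of $O(r)$ with finite orbits, so it is finite. Since $\psi$ is open, any pair with $\psi(w)=\psi(w')$ is a limit of such pairs outside $S$. Thus the fibres of $\psi$ in $D_1$ are exactly the $G$-orbits.

Rename $D_1$ as $D$. Then $\psi$ induces a homeomorphism $D/G\to O=\psi(D)$. The map $\Phi:N\times D\to P^{-1}(O)$ is a proper local diffeomorphism, and hence a covering onto an open and closed subset $U$.

*Step 6: charts.* A regular fibre has an ordinary chart, with $w_0=0$. Cover the remaining fibres of dimension $n-r$ by countably many sets $O$ from Step 5. In each $D$, outside a thin subset, every $w\in S$ has these properties:

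- $S$ is a smooth hypersurface near $w$;
- near $w$, each $S_\Lambda$ is either empty or equal to $S$;
- the stabilizer of $w$ in $G$ is trivial or is generated by one reflection.

The fibres over the excluded points form a thin set. At any other $w\in S$ we have $k=m$ by (a), so we may repeat Step 5 with centre $w$. In normal coordinates this gives (C1) and (C2), with $G$ the stabilizer. By (13), the part of $P^{-1}(O)\setminus U$ lying over $S$ is thin. It remains to check the other assertions of (C3).

Suppose $G$ is trivial. Then $\Phi$ is injective on $L\times(D\setminus S)$. If some component $\Lambda$ were not in $N$, then $\Phi(\Lambda\times(D\setminus S))$ would miss the open set $U$. So a point of $\Phi(\Lambda,w)$ would lie in the open set $P^{-1}(O)\setminus U$. A small ball around that point would be disconnected by its part over $S$, because $P$ is open and $S$ has two sides. That part is thin, which is a contradiction. Hence $N=L$. A local diffeomorphism that is injective on a dense open set is injective, so the chart is ordinary.

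Suppose $G=\{1,\tau\}$. Since $\phi$ is not locally injective on the mirror, the mirror is $S$. Let $\Lambda$ be a component of $N$. For $w^1>0$, the set $\Phi(\Lambda,\tau w)$ is a component of the regular fibre $L_w$. It therefore equals $\Phi(\Lambda',w)$ for a component $\Lambda'$ of $L$, which by continuity is independent of $w$. Letting $w$ tend to the centre and comparing dimensions gives $\Lambda'\subset N$. So $\Phi$ maps $N\times\{w^1>0\}$ bijectively onto the part of $U$ off the mirror. This is (C3).

Finally, the coordinate maps are smoothly compatible. At a regular fibre they are compatible with the smooth structure of $Q_0$. At any other fibre lying in two charts, the two sets $U$ have a common point over it, since each omits only a part of lower dimension. Near that point the two Riemannian submersions have the same vertical spaces, by density of $M_0$. They therefore differ by a local isometry of the bases that intertwines the maps $\psi$. This isometry matches the mirrors, which are the sets where $\psi$ is not locally injective.

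Passing to a countable family of charts gives assertions (2) and (3). ∎

### Proof of Theorem 3

Write $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. By Hoeffding's inequality, $\|\sum\epsilon_ia_i\|_{\psi_2}\le C(\sum a_i^2)^{1/2}$.

(1) If $[s,s']$ misses $\mathcal Z$, then $w^1_{s,s'}=\pm y^1_{s,s'}$ and $\mathbb w^{1k}_{s,s'}=\pm\mathbb y^{1k}_{s,s'}$. Otherwise $y^1\le C|s'-s|^\alpha$ on $[s,s']$, and each nonempty $e_i\cap[s,s']$ has an endpoint in $\mathcal Z$. Hence

$$\Big|\int_{e_i\cap[s,s']}y^1\,dy^k\Big|\le C\,|e_i\cap[s,s']|^{2\alpha}.$$

Since $4\alpha>1$, the squares of these terms sum to at most $C|s'-s|^{4\alpha}$. In both cases,

$$|w_{s,s'}|\le C|s'-s|^\alpha,\qquad\|\mathbb w_{s,s'}\|_{\psi_2}\le C|s'-s|^{2\alpha}.\tag{14}$$

Take a continuous version of the series in (4). Chen's relation holds because the series is additive over intervals.

Let $\mathbb K_j$ be the maximum of $|\mathbb w|$ over the dyadic intervals of generation $j$. By (14), $\|\mathbb K_j\|_{\psi_2}\le C\sqrt{j+1}\,2^{-2\alpha j}$. For $\alpha''<\alpha$, the dyadic decomposition in the proof of [14, Theorem 3.1] gives

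$$\|\mathbb w\|_{2\alpha''}\le C+C\sum_j2^{2\alpha''j}\,\mathbb K_j .$$

The right side is sub-Gaussian, which yields the moment bound. Taking $\alpha''>\alpha'$ shows that the weakly geometric rough path $\mathbf w$ lies in $\mathcal C^{0,\alpha'}$.

(2) If the zero sets are empty there is nothing to prove. Otherwise, for each $e_i$ of length greater than $2\varepsilon$, its points at distance more than $\varepsilon$ from $\mathcal Z$ lie in a single component $e_i'$ of $[a,b]\setminus\mathcal Z'$.

Each point of $\mathcal Z$ is within $\varepsilon$ of $\mathcal Z'$. So the endpoints of $e_i'$ are within $\varepsilon$ of those of $e_i$, and the matching $e_i\mapsto e_i'$ is injective. The initial components are matched to each other. Unmatched components of either path have length at most $4\varepsilon$.

Give matched components the same sign, and choose all other signs independently. The signs of $w^1$ and $w'^1$ then agree at all times farther than $\varepsilon$ from $\mathcal Z$. Hence $\|w-w'\|_\infty\le C\varepsilon^\alpha$.

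Now compare the two series in (4) over $[a,s]$. There are at most $C/\varepsilon$ matched pairs. For each pair, the integrals over the common part differ by at most $C\varepsilon$, and the remaining pieces contribute at most $C\varepsilon^{2\alpha}$. The squares of the unmatched terms sum to at most $C\sum|e|^{4\alpha}\le C\varepsilon^{4\alpha-1}$. Together with (14), this gives

$$
\begin{aligned}
|w_{s,s'}-w'_{s,s'}|&\le C\min(\varepsilon^\alpha,|s'-s|^\alpha),\\
\|\mathbb w_{s,s'}-\mathbb w'_{s,s'}\|_{\psi_2}&\le C\min(\varepsilon^{2\alpha-1/2},|s'-s|^{2\alpha}).
\end{aligned}
$$

Fix $\alpha''\in(\alpha',\alpha)$ and put $\gamma=(2\alpha-\frac12)(1-\alpha''/\alpha)$. The two bounds are at most $C\varepsilon^\gamma|s'-s|^{\alpha''}$ and $C\varepsilon^\gamma|s'-s|^{2\alpha''}$. Kolmogorov's criterion for rough path distances [14, Theorem 3.3] gives the assertion.

(3) For rational $u$, reflect $\beta$ by $\tau$ after the first zero of $\beta^1$ following $u$. This leaves $y$ unchanged, and by the strong Markov property it preserves the law of $\beta$. So the conditional law of the excursion signs given $y$ is invariant under all these reflections. On any finite set of noninitial excursions they generate all sign changes. The signs are therefore independent and fair given $y$.

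It remains to identify the area. On $e_i$, the increments of $\int\beta^1\circ d\beta^k$ are $\epsilon_i$ times those of $\int y^1\circ dy^k$. We must show that $\mathcal Z$ contributes nothing.

A dyadic cell of length $\delta$ that meets $\mathcal Z$ lies in $\{s:|\beta^1_s|\le C\delta^\alpha\}$. By the occupation time formula, this set has measure $O(\delta^\alpha)$. So there are $O(\delta^{\alpha-1})$ such cells.

From each of them remove the interval between its first and last zero in $[s,s']$. The increment of $\int\beta^1\circ d\beta^k$ over a removed interval is $O(\delta^{2\alpha})$. The total is $O(\delta^{3\alpha-1})$, which tends to zero. What remains of $[s,s']$ is a finite union of sets $e_i\cap[s,s']$. This family is determined by $y$ and exhausts the excursions as $\delta\to0$. Hence the lift of $\beta$ is given by (4). ∎

### Proof of Lemma 4

Embed $N$ in a Euclidean space, extend the coefficients with compact support, and adjoin $w$ to the state. We use [7, Theorems 2 and 3]. For smooth coefficients that are bounded with all their derivatives, and for rough paths in a bounded set, they state that the solution is Lipschitz in the rough path in every $L^q$, and has bounded exponential moments of all orders.

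The solution is constructed there as the image, under the rough flow, of the solution of a classical SDE with Lipschitz coefficients. This construction also gives Lipschitz dependence on the starting point, with constants that depend on the coefficients only through bounds on their derivatives. So on the unit interval, for paths of norm at most one, both estimates of the lemma hold with a fixed constant $C_0$.

In general, divide $[a,b]$ into $p\le C(1+R)^{1/\alpha'}$ intervals of length at most $(1+R)^{-1/\alpha'}$. Rescale each to unit length. The rough paths then have norm at most one, and the coefficients of $ds$ and $dB$ are multiplied by factors at most one.

The operator $K^{\mathbf w}$ is the product of the operators for these intervals. This holds by the Markov property for smooth $w$, and by continuity in general. Multiplying and telescoping gives the bounds $C_0^p$ and $CpC_0^p\,\rho_{\alpha'}(\mathbf w,\mathbf w')$. Since $1/\alpha'<3$, the estimates follow.

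The identification with the Stratonovich solution is [7, Theorem 3] for a Brownian driver. Its proof uses only the Itô–Wentzell formula, independence from $B$, and the equality of the rough flow and the Stratonovich flow. The last holds for continuous semimartingales [15, Chapter 17], so the proof applies to the diffusions considered here. ∎
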